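\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\x}{\mathbf{x}}

\title{\bf Large-sample inference for the recombination rate under the coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coalescent with recombination is the standard model for estimating recombination rates from DNA sequences, but its likelihood is intractable.
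We determine how much can be learned from a single locus, under infinite sites mutation, as the number $n$ of sampled sequences grows.
The Fisher information about the recombination rate $\rho$ is asymptotic to $\theta^2(\theta+3)(\log\log n)^2/(12\rho^2)$, where $\theta$ is the mutation rate.
The maximum likelihood estimator of $\rho$ is consistent and asymptotically mixed normal at rate $1/\log\log n$, and no estimator does better in the local minimax sense.
Likelihood ratio statistics have their usual chi-squared limits, and a Bernstein--von Mises theorem holds.
All of this follows from an explicit approximation of the likelihood by three statistics: the number of segregating sites, the number of haplotypes, and a cross-entropy.
The approximation also gives an efficient estimator in closed form.
Finally, the minimum number of recombinations needed to explain the sample grows like $(\log\log n)^2$, and its distance from the haplotype bound of Myers and Griffiths is bounded in probability.
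\end{abstract}

\section{Introduction}

The coalescent with recombination (Hudson, 1983; Griffiths and Marjoram, 1997) describes the ancestry of a sample of DNA sequences by a random graph, the \textit{ancestral recombination graph}.
It has two parameters, the population-scaled mutation rate $\theta$ and recombination rate $\rho$.
The central object for inference is the likelihood $L_n(\theta,\rho)$ of a sample of $n$ sequences.
This is a sum over all graphs compatible with the sample, and no closed form for it is known.
We consider a neutral population of constant size and the infinite sites model of mutation.

Much work has gone into evaluating the likelihood numerically, by importance sampling (Griffiths and Marjoram, 1996; Fearnhead and Donnelly, 2001) or Markov chain Monte Carlo (Kuhner et al., 2000), and into replacing it by composite or approximate likelihoods (Hudson, 2001; Li and Stephens, 2003).
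Stumpf and McVean (2003) review these methods.
The accuracy of the resulting estimators, and the calibration of likelihood ratio intervals, have mostly been assessed by simulation (Wall, 2000; Fearnhead and Donnelly, 2001).
The sequences in a sample are strongly dependent, so the classical theory of maximum likelihood does not apply.

For the mutation rate the large-sample picture is well understood.
The number of alleles is sufficient under infinite alleles mutation (Ewens, 1972), and the information grows like $\log n$ under infinite sites mutation (Watterson, 1975; Fu and Li, 1993).
For the recombination rate, the available theory concerns other regimes.
Fearnhead (2003) proved consistency of composite likelihood estimators as the length of the sequences grows.
Jenkins and Song (2009, 2010) expanded two-locus sampling probabilities for large $\rho$.
Griffiths and Jenkins (2023) analysed maximum likelihood when the haplotype frequencies of the population are observed continuously in time, and showed that the information can become infinite when a haplotype frequency reaches zero.
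To our knowledge, it has remained open whether $\rho$ can be estimated consistently from one present-day sample at one locus, and if so at what rate.
This is the regime we study.

\begin{Assumption}[Large-sample regime]
\label{ass:regime}
The locus is the interval $(0,1)$, and $\vartheta=(\theta,\rho)$ lies in a compact rectangle $\Theta\subset(0,\infty)^2$ with non-empty interior.
Recombination breakpoints have a fixed continuous density $q>0$ on $[0,1]$; the standard model is $q\equiv1$.
The sample size $n\geq3$ tends to infinity, and we write
$$d_n=\sqrt{\log n},\qquad \ell_n=\log\log n .$$
\end{Assumption}

The difficulty is that the graph contains about $\rho\log n$ recombinations, few of which leave a trace in the data.
Their detectability has been studied by Hudson and Kaplan (1985), Myers (2003), Myers and Griffiths (2003) and Hayman et al.\ (2023).
Doubly logarithmic growth in $n$ has been associated with recombination detection before (see Myers, 2003, and Stumpf and McVean, 2003), and we claim no priority for that observation.
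Counting detectable events does not, however, bound the information in the full likelihood, to which undetectable events might contribute through haplotype frequencies.

Our first main result, Theorem \ref{thm:score}, shows that this contribution is bounded.
Up to an error whose variance is bounded in $n$, the score is the gradient of
\begin{equation}
\label{eq:G}
G_n(\theta,\rho)=S_n\log\theta-\theta\log n+B_n\log\rho-\rho\,T_n .
\end{equation}
Here $S_n$ is the number of segregating sites, $B_n$ is the number of distinct haplotypes minus $S_n+1$, and $T_n$ is an explicit cross-entropy.
Our second main result, Theorem \ref{thm:counts}, gives the limiting behaviour of these statistics.
In particular $B_n$ and $T_n$ grow like $\ell_n^2$, with a random coefficient that can be read off from the common variants in the sample.
Theorems \ref{thm:uniform} and \ref{thm:inference} then provide the large-sample theory of likelihood inference for $(\theta,\rho)$, and show that $B_n/T_n$ is an asymptotically optimal estimator of $\rho$.

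The proofs use a single forward-in-time chain which generates samples of every size.
The key step compares a recombination which produces an existing haplotype with a few ordinary reproduction events, whose total influence on any statistic is bounded by the variance of that statistic.
The supporting tools are classical: time reversal at last exit times (Hunt, 1960), the expression of the score as a conditional expectation of a complete-data score (e.g.\ Louis, 1982), P\'olya urn martingales, and control of the square root of the likelihood ratio in the manner of Ibragimov and Has'minskii (1981).
A related forward urn for two loci was constructed by Ethier and Griffiths (1990).

Section \ref{sect:setting} defines the model, the statistics and the forward chain.
Section \ref{sect:score} states the results on the score and on haplotype counts, and Section \ref{sect:inference} those on inference.
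All proofs are collected in Section \ref{sect:proofs}, and Section \ref{sect:discussion} discusses the scope of the results.

\section{Setting and notation}
\label{sect:setting}

\subsection{The coalescent with recombination and statistics of interest}

A \textit{haplotype} is a finite subset of $(0,1)$, listing the sites at which a sequence carries the derived allele.
The recombinant of haplotypes $a$ and $b$ with breakpoint $u$ is
$$a*_ub=(a\cap(0,u))\cup(b\cap[u,1)).$$
A \textit{configuration} $\y$ is a finite non-empty multiset of haplotypes, whose members we call lineages.
We write $\y(h)$ for the number of copies of $h$, $|\y|$ for the number of lineages, and $\bar\y=\y/|\y|$.
The fraction of lineages which carry site $v$ is $p_v(\y)$, and $v$ is \textit{segregating} if $0<p_v(\y)<1$.

Backwards in time, pairs of lineages coalesce at rate $1$, and each lineage mutates at rate $\theta/2$ and recombines at rate $\rho/2$.
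Only the order of these events affects the sample, which leads to the following description.

\begin{Definition}[Backward construction]
\label{def:backward}
Put $\lambda_k=k-1+\theta+\rho$.
The number of lineages, or \textit{level}, starts at $n$.
From $k\geq2$ it moves to $k-1$, $k$ or $k+1$ with probabilities $(k-1)/\lambda_k$, $\theta/\lambda_k$ and $\rho/\lambda_k$, and it is stopped on reaching $1$.
We call this path the \textit{skeleton}.
Starting from one lineage with haplotype $\emptyset$, read the skeleton in reverse and perform the following steps, with independent choices.
\begin{itemize}
\item \textit{Split} ($k\to k+1$): a uniformly chosen lineage is duplicated.
\item \textit{Mutation} ($k\to k$): a uniformly chosen lineage $a$ is replaced by $a\cup\{u\}$, with $u$ uniform on $(0,1)$.
\item \textit{Recombination} ($k\to k-1$): a uniformly chosen ordered pair of distinct lineages $a,b$ is replaced by the single lineage $a*_ub$, with $u$ drawn from $q$.
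\end{itemize}
The chosen lineages are the \textit{parents} of the step, and the added lineage is its \textit{offspring}.
The data $\D_n$ are the final configuration with all non-segregating sites deleted.
\end{Definition}

The lineages ancestral to a subsample, or to a subinterval, again form an ancestral recombination graph.
This gives two standard consistency properties, each understood after deletion of non-segregating sites.
\begin{enumerate}[label=(C\arabic*)]
\item A uniformly drawn subsample of size $k$ from $\D_n$ has the law of $\D_k$.
\item The restriction of $\D_n$ to an interval $I$, rescaled to $(0,1)$, follows the model with rates $\theta|I|$ and $\rho\int_Iq$, and with the correspondingly rescaled breakpoint density.
\end{enumerate}
Given the skeleton, the law of $\D_n$ does not depend on $\vartheta$, and every skeleton has positive probability.
The laws of $\D_n$ under different parameters are therefore equivalent.
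The likelihood $L_n(\vartheta)$ is their density with respect to any one of them.

\begin{Definition}[Statistics of a configuration]
\label{def:stats}
Let $K(\y)$ be the number of distinct haplotypes in $\y$ and $S(\y)$ the number of segregating sites.
Let
$$r_\y(h)=\sum_{a,b}\bar\y(a)\bar\y(b)\int_0^1\I(a*_ub=h)\,q(u)\,du$$
be the law of the recombinant of two lineages drawn with replacement.
Define
\begin{gather*}
B(\y)=K(\y)-S(\y)-1,\qquad
T(\y)=\sum_hr_\y(h)\log\frac{|\y|}{\max\{\y(h),1\}},\\
W(\y)=\frac14+\sum_vv(1-v)\,p_v(\y)(1-p_v(\y)).
\end{gather*}
We write $S_n,B_n,T_n,W_n$ for the values of these statistics at $\D_n$.
\end{Definition}

The statistic $B_n$ is the haplotype bound of Myers and Griffiths (2003).
The measure $r_\y$ has at most $K(\y)^2(S(\y)+1)$ atoms, so $T_n$ is easy to compute.

\begin{Remark}[Unknown ancestral alleles]
The four statistics are unchanged when the two alleles at a site are exchanged.
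All results below hold, with the same proofs, for the likelihood of any function of $\D_n$ which determines these statistics.
In particular, the ancestral alleles need not be known.
\end{Remark}

\subsection{The forward chain}

\begin{Definition}[Forward transition probabilities]
\label{def:forward}
Let $\gamma_1=0$ and $(k-1)\gamma_k=1+\rho\gamma_{k-1}$ for $k\geq2$.
Put $g_1=1$ and $g_k=\lambda_k\gamma_k$ for $k\geq2$.
The chain $(\Y_t)_{t\geq1}$ starts from one lineage with haplotype $\emptyset$, and has level $k_t=|\Y_t|$.
Step $t$ leads from $\Y_t$ to $\Y_{t+1}$.
At level $1$ the step is a split, and we set $\alpha_1=1$, $\beta_1=0$.
At level $k\geq2$ it is a split, a mutation or a recombination with respective probabilities
$$\alpha_k=\frac{k\gamma_{k+1}}{g_k},\qquad \frac{\theta}{\lambda_k},\qquad \beta_k=\frac{\rho\gamma_{k-1}}{g_k},$$
and is performed as in Definition \ref{def:backward}.
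\end{Definition}

The recursion for $\gamma_k$ shows that these probabilities sum to one.
Since $\beta_2=0$, the chain never returns to level $1$.

\begin{Proposition}[Samples as last exits]
\label{prop:forward}
Almost surely $k_t\to\infty$.
If $\sigma_n$ is the last time at which $k_t=n$, then $(\Y_1,\dots,\Y_{\sigma_n})$ has the law of the sequence of configurations in Definition \ref{def:backward}.
For every non-negative function $\varphi$,
\begin{equation}
\label{eq:occupation}
\E\sum_{t}\varphi(\Y_t)\I(k_t=k)=g_k\,\E\varphi(\Y_{\sigma_k}).
\end{equation}
Uniformly over $\Theta$ and $k$,
\begin{equation}
\label{eq:rates}
1\leq g_k\leq C,\qquad g_k\alpha_k\geq1,\qquad 1-\alpha_k\leq\frac Ck,\qquad \beta_k=\frac\rho k+O(k^{-2}).
\end{equation}
\end{Proposition}
\begin{proof}
See Section \ref{proof:forward}.
\end{proof}

From now on, $\D_n$ is obtained from $\Y_{\sigma_n}$ by deleting the non-segregating sites.

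\section{Asymptotic analysis of the score}
\label{sect:score}

\begin{Theorem}[Approximation of the score]
\label{thm:score}
There is a constant $C$ such that, for all $n\geq3$ and $\vartheta\in\Theta$,
$$
\E_\vartheta\Big[\Big(\partial_\theta\log L_n(\vartheta)-\frac{S_n-\theta\log n}{\theta}\Big)^2+\Big(\partial_\rho\log L_n(\vartheta)-\frac{B_n-\rho T_n}{\rho}\Big)^2\Big]\leq C .
$$
\end{Theorem}
\begin{proof}
See Section \ref{proof:score}.
\end{proof}

\begin{Theorem}[Convergence of haplotype statistics]
\label{thm:counts}
Fix $\vartheta\in\Theta$.
There is a random variable $W\geq1/4$ with $\E W=(\theta+3)/12$ such that, in $L^1$,
$$W_n\to W,\qquad \frac{B_n}{\ell_n^2}\to\theta^2W,\qquad \frac{T_n}{\ell_n^2}\to\frac{\theta^2W}{\rho}.$$
Moreover,
$$
\Big(W_n,\ \frac{S_n-\theta\log n}{d_n},\ \frac{B_n-\rho T_n}{\ell_n}\Big)\xrightarrow[n\to\infty]{\mathcal D}\big(W,\ \sqrt\theta\,\xi_1,\ \theta\sqrt W\,\xi_2\big),
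$$
where $\xi_1,\xi_2$ are independent standard normal variables, independent of $W$.
\end{Theorem}
\begin{proof}
See Section \ref{proof:counts}.
\end{proof}

\begin{Corollary}[Fisher information]
\label{cor:fisher}
The entries of the Fisher information matrix of $\D_n$ satisfy
$$I_{\theta\theta}\sim\frac{\log n}{\theta},\qquad I_{\rho\rho}\sim\frac{\theta^2(\theta+3)}{12\rho^2}(\log\log n)^2,\qquad I_{\theta\rho}=o\big(\sqrt{I_{\theta\theta}I_{\rho\rho}}\big).$$
\end{Corollary}
\begin{proof}
See Section \ref{proof:cor}.
\end{proof}

A \textit{history} of $\D_n$ is a list of haplotypes which begins with $\emptyset$ and contains those of $\D_n$.
Each later entry must be either an earlier entry with one previously unused site added, or a recombinant of two earlier entries.
Let $R_n^{\min}$ be the least number of recombinants in a history.

\begin{Corollary}[Minimum number of recombinations]
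\label{cor:rmin}
The difference $R^{\min}_n-B_n$ is non-negative, and each of its moments is bounded in $n$.
In particular, $R_n^{\min}/(\log\log n)^2\to\theta^2W$ in $L^1$.
\end{Corollary}
\begin{proof}
See Section \ref{proof:cor}.
\end{proof}

\subsection{Heuristic explanation of the rate}

This subsection is not used in the proofs.
At step $t$, recombination produces a given haplotype $h$ with probability close to $\rho\,r(h)/t$, where $r$ is the limit of $r_{\Y_t}$.
On the logarithmic time scale, $h$ therefore first appears after an exponential waiting time with rate $\rho\,r(h)$.
Its frequency in the sample reveals this time up to a bounded error.
Later copies produced by recombination are swamped by those produced by splits.
The data thus resemble a family of exponential variables censored at $\log n$, with $B_n$ observed events and total exposure $T_n$.
Such a family has log-likelihood $B_n\log\rho-\rho T_n$.

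The observed events correspond to haplotypes with $r(h)$ larger than about $1/\log n$.
Most of these combine two rare mutations.
Mutations arising at steps $s$ and $t$ have frequencies near $1/s$ and $1/t$, so we need $st\leq\log n$.
There are about $\theta^2\ell_n^2/2$ such ordered pairs.
On average, each gives $2W$ distinct recombinants carrying both mutations, depending on where the breakpoint falls among the common variants.

\section{Asymptotic analysis of likelihood inference}
\label{sect:inference}

In this section the true parameter $\vartheta_0=(\theta_0,\rho_0)$ is an interior point of $\Theta$, and all limits are under $\P_{\vartheta_0}$.
With $G_n$ as in \eqref{eq:G}, put
$$Z_n(\vartheta)=\frac{L_n(\vartheta)}{L_n(\vartheta_0)},\qquad Z_n^*(\vartheta)=\exp\{G_n(\vartheta)-G_n(\vartheta_0)\}.$$
The likelihood need not be concave, so results on its maximiser require an approximation over the whole parameter set.

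\begin{Theorem}[Uniform approximation of the likelihood]
\label{thm:uniform}
As $n\to\infty$,
$$
\sup_\Theta\big|\sqrt{Z_n}-\sqrt{Z^*_n}\big|=O_P(\ell_n^{-1/2}),\qquad
d_n\ell_n\int_\Theta\big(\sqrt{Z_n}-\sqrt{Z^*_n}\big)^2d\vartheta=O_P(\ell_n^{-1}).
$$
\end{Theorem}
\begin{proof}
See Section \ref{proof:uniform}.
\end{proof}

Let $\hat\vartheta_n=(\hat\theta_n,\hat\rho_n)$ be a maximiser of $L_n$ over $\Theta$, and define
$$\theta^*_n=\frac{S_n}{\log n},\qquad \rho_n^*=\frac{B_n}{T_n},$$
with $\rho_n^*=0$ if $T_n=0$.

\begin{Theorem}[Large-sample inference]
\label{thm:inference}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Both $d_n(\hat\theta_n-\theta_n^*)$ and $\ell_n(\hat\rho_n-\rho^*_n)$ tend to zero in probability, and
$$
\big(d_n(\hat\theta_n-\theta_0),\ \ell_n(\hat\rho_n-\rho_0)\big)\xrightarrow{\mathcal D}\Big(\sqrt{\theta_0}\,\xi_1,\ \frac{\rho_0\,\xi_2}{\theta_0\sqrt W}\Big),
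\qquad
\sqrt{|B_n|}\Big(\frac{\hat\rho_n}{\rho_0}-1\Big)\xrightarrow{\mathcal D}\xi_2 .
$$
\item The likelihood ratio statistics satisfy
$$2\log\frac{L_n(\hat\vartheta_n)}{L_n(\vartheta_0)}\xrightarrow{\mathcal D}\chi^2_2,\qquad 2\log\frac{L_n(\hat\vartheta_n)}{\max_\theta L_n(\theta,\rho_0)}\xrightarrow{\mathcal D}\chi^2_1 .$$
\item Let the prior have a continuous density on $\Theta$ which is positive at $\vartheta_0$.
The total variation distance between the posterior and
$$\mathcal N\big(\theta_n^*,\ \theta_0/\log n\big)\otimes\mathcal N\big(\rho_n^*,\ \rho_0^2/B_n\big)$$
tends to zero in probability.
\item The model is locally asymptotically mixed normal: uniformly for bounded $x,y$,
$$
\log Z_n\Big(\theta_0+\frac x{d_n},\rho_0+\frac y{\ell_n}\Big)
=x\frac{S_n-\theta_0\log n}{\theta_0d_n}+y\frac{B_n-\rho_0T_n}{\rho_0\ell_n}-\frac{x^2}{2\theta_0}-\frac{y^2\theta_0^2W_n}{2\rho_0^2}+o_P(1).
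$$
\item Let $w$ be bounded, continuous, even and non-decreasing on $[0,\infty)$.
Every sequence of estimators $\tilde\rho_n$ satisfies
$$
\lim_{c\to\infty}\liminf_{n\to\infty}\sup_{|\rho-\rho_0|\leq c/\ell_n}\E_{(\theta_0,\rho)}\,w\big(\ell_n(\tilde\rho_n-\rho)\big)\geq\E\,w\Big(\frac{\rho_0\,\xi_2}{\theta_0\sqrt W}\Big),
$$
and equality holds for $\hat\rho_n$ and for $\rho_n^*$.
\end{enumerate}
\end{Theorem}
\begin{proof}
See Section \ref{proof:inference}.
\end{proof}

The lower bound in (v) applies even to estimators which use the value of $\theta_0$, whereas $\rho_n^*$ does not use it.
We can also drop the assumption that $q$ is known.
Call the function $\rho q$ the \textit{recombination map}.

\begin{Corollary}[Recombination maps]
\label{cor:map}
Fix an interval $I\subset(0,1)$.
Compute $B_n^I$ and $T_n^I$ from the sites in $I$, rescaled to $(0,1)$, using the uniform density in place of $q$.
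The distance from $B_n^I/(|I|\,T^I_n)$ to the interval $[\inf_I\rho q,\ \sup_I\rho q]$ tends to zero in probability.
Consequently, the total variation distance between the laws of $\D_n$ under two different positive continuous recombination maps tends to one.
\end{Corollary}
\begin{proof}
See Section \ref{proof:map}.
\end{proof}

\section{Proofs}
\label{sect:proofs}

\subsection{Time reversal -- Proof of Proposition \ref{prop:forward}}
\label{proof:forward}

Let $P^{\rm f}$ and $P^{\rm b}$ be the forward and backward transition probabilities of the level.
Definitions \ref{def:backward} and \ref{def:forward} give $g_kP^{\rm f}(k,k')=g_{k'}P^{\rm b}(k',k)$ whenever $k'\geq2$.
Hence the probability that the forward chain begins with the reversal of a given skeleton from level $n$ is $g_n$ times the backward probability of that skeleton.
The backward chain reaches $1$ almost surely, so summing over skeletons shows that the expected number of forward visits to $n$ is $g_n<\infty$.
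Thus $k_t\to\infty$, every level is visited, and each visit to $n$ is the last with probability $1/g_n$.
This gives the law of the path up to $\sigma_n$, as well as \eqref{eq:occupation}.

By induction, $1\leq(k-1)\gamma_k\leq\sum_{j=0}^{k-2}\rho^j/j!\leq e^\rho$ for $k\geq2$.
The recursion then gives $(k-1)\gamma_k=1+O(1/k)$, and \eqref{eq:rates} follows. \qed

\subsection{Approximation of the score -- Proof of Theorem \ref{thm:score}}
\label{proof:score}

\subsubsection{Technical framework and additional notation}

Let $\F_t$ be the $\sigma$-field generated by the steps before $t$.
Positive constants $c,C$ may change from line to line.
We write $\Xi_n=O_*(c_n)$ if, for every finite $p$, the $L^p(\P_\vartheta)$ norm of $\Xi_n$ is at most $C_pc_n$, uniformly in $n$ and $\vartheta\in\Theta$.

We use the Burkholder--Rosenthal inequality (Hall and Heyde, 1980, Theorem 2.11).
If a martingale $M$ starts from zero and has increments bounded by $C$, then for $p\geq2$,
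\begin{equation}
\label{eq:BR}
\big\|\sup_t|M_t|\big\|_p\leq C_p\big(\|\langle M\rangle_\infty^{1/2}\|_p+C\big).
\end{equation}
In particular, let $z_t\in[0,1]$ be $\F_{t+1}$-measurable.
The $L^p$ norms of $\sum z_t$ and of its compensator $\sum\E[z_t|\F_t]$ are each at most a constant times one plus the other.
This follows from \eqref{eq:BR} for finite sums, and then by monotone convergence.

We distinguish three classes of steps.
\begin{itemize}
\item A mutation or recombination at step $t$ is \textit{exceptional} if one of its parents has at most two copies in $\Y_t$.
\item A recombination at step $t$ is \textit{novel} if its offspring is absent from $\Y_t$.
\item A recombination is \textit{silent} if it is neither exceptional nor novel.
\end{itemize}
Among the steps before $t$, let $X_t$ count those which are not splits, $X_t^{\rm mut}$ the mutations, and $N_t$ the novel recombinations.
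Put
$$Q_t=1+\log t+2X_t,\qquad \zeta=\sup_t\,t/k_t .$$
Both $K(\Y_t)$ and one plus the number of sites in $\Y_t$ are at most $Q_t$.
Since $t-2X_t\leq k_t\leq t$, we have $t/k_t\leq1+2X_t/k_t\leq Q_t$, and therefore
\begin{equation}
\label{eq:level}
\frac1{k_t}\leq\frac{Q_t}t,\qquad 0\leq\frac1{k_t}-\frac1t\leq\frac{Q_t^2}{t^2}.
\end{equation}

\begin{Lemma}[Levels and exceptional steps]
\label{lem:levels}
We have $Q_t=O_*(\log(t+1))$.
The following are $O_*(1)$:
\begin{enumerate}[label=(\alph*)]
\item $\zeta$, and $\sum_tQ_t^j/t^2$ for each fixed $j$;
\item $X_{\sigma_n}-X_n$ and $\sum_{t=n}^{\sigma_n}1/k_t$;
\item the number of exceptional steps, and its compensator;
\item $\sup_t|S(\Y_t)-X_t^{\rm mut}|$ and $\sup_t|B(\Y_t)-N_t|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The number of visits to level $k$ is geometric with mean $g_k\leq C$.
As $k_s\leq s$, Minkowski's inequality gives $\sum_{s<t}1/k_s=O_*(\log(t+1))$.
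The compensator of $X_t$ is at most a constant times this sum, which proves the bound on $Q_t$.
Part (a) follows, using $\zeta\leq1+\sup_tQ_t^2/t$.

For (b), note that $n\leq\sigma_n\leq\zeta n$.
Hence $\sum_{t=n}^{\sigma_n}1/k_t\leq\zeta(1+\log\zeta)$.
The compensator of $X_{2t}-X_t$ is at most $C\zeta$, so $X_{2t}-X_t=O_*(1)$ uniformly in $t$.
Now apply H\"older's inequality to each term of
$$X_{\sigma_n}-X_n\leq\sum_{j\geq0}\I(\zeta>2^j)\,(X_{2^{j+1}n}-X_{2^jn}).$$

At most $2K(\Y_t)$ lineages have a haplotype with at most two copies.
Given $\F_t$, step $t$ is therefore exceptional with probability at most $CK(\Y_t)/k_t^2\leq CQ_t^3/t^2$, which proves (c).

Let $\tau$ be the last exceptional step, or $0$ if there is none.
As $X_{t+1}\leq Q_t$, we have $\E X_{\tau+1}^p\leq C\sum_t\E Q_t^{p+3}/t^2\leq C_p$.
A step which is not exceptional removes no haplotype.
If it is a mutation, it increases both $K$ and $S$ by one.
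If it is a recombination, it leaves $S$ unchanged, and increases $K$ by one exactly when it is novel.
The two differences in (d) are therefore constant from time $\tau+1$ onwards.
They are always at most $CX_t$ in absolute value, and (d) follows.
\end{proof}

\subsubsection{The cross-entropy as an exposure}

Define
$$U(\y)=\sum_{h:\,\y(h)=0}r_\y(h),\qquad J(\y)=\sum_{h:\,\y(h)\geq1}\frac{r_\y(h)}{\y(h)}.$$
We will use two simple facts.
For a uniformly chosen lineage $a$, the mean of $1/\y(a)$ is $K(\y)/|\y|$.
The law of the offspring of a recombination from $\y$ is at most $2r_\y$, since the parents are drawn without replacement.

\begin{Lemma}[Exposure]
\label{lem:exposure}
We have
$$\sum_t\frac{J(\Y_t)}{k_t}=O_*(1),\qquad \sup_t\Big|T(\Y_t)-\sum_{s<t}\frac{U(\Y_s)}{k_s}\Big|=O_*(1).$$
\end{Lemma}

\begin{proof}
Let $\omega$ be a function on the non-negative integers with $|\omega(0)|\leq1$ and $|\nabla\omega(i)|\leq2/(i+1)$, where $\nabla\omega(i)=\omega(i+1)-\omega(i)$.
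Then $|\omega(i)|\leq C\log(i+2)$.
With $H_t$ the offspring of step $t$, put
$$\Gamma(\y)=\sum_hr_\y(h)\,\omega(\y(h)),\qquad z_t=r_{\Y_t}(H_t)\,\nabla\omega(\Y_t(H_t)).$$
We first show that
\begin{equation}
\label{eq:Gamma}
\sup_t\Big|\Gamma(\Y_t)-\sum_{s<t}z_s\Big|=O_*(1).
\end{equation}
Write $\y=\Y_t$, $\y'=\Y_{t+1}$ and $k=k_t$.
Then
$$\Gamma(\y')-\Gamma(\y)=\sum_hr_\y(h)\big[\omega(\y'(h))-\omega(\y(h))\big]+\sum_h\big[r_{\y'}(h)-r_\y(h)\big]\omega(\y'(h)).$$
At a split, the first sum equals $z_t$.
At any other step, it differs from $z_t$ by at most $C\sum_a1/\y(a)$, where $a$ runs over the parents.
This discrepancy is bounded, and its conditional absolute mean is at most $CK(\y)/k^2$.

For the second sum, note that $r_\y$ is the image of $\bar\y\otimes\bar\y$ under a fixed Markov kernel.
Thus $\|r_{\y'}-r_\y\|_1\leq2\|\bar\y'-\bar\y\|_1\leq C/k$, and the sum is at most $C\log(k+3)/k$ in absolute value.
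Steps other than splits therefore contribute at most $C\log(k+3)/k^2$ to its conditional mean.
Given that the step is a split, with parent $a$, the increment $\bar\y'-\bar\y=(\delta_a-\bar\y)/(k+1)$ has mean zero.
By bilinearity, the mean of $r_{\y'}-r_\y$ then has $\ell^1$ norm at most $4/k^2$.
Replacing $\omega(\y'(h))$ by $\omega(\y(h))$ changes the sum by at most $C/(k\y(a))$, which has mean $CK(\y)/k^2$.

Altogether, $\varepsilon_t=\Gamma(\Y_{t+1})-\Gamma(\Y_t)-z_t$ is bounded and satisfies
$$|\E[\varepsilon_t|\F_t]|+\E[\varepsilon_t^2|\F_t]\leq CQ_t^4/t^2 .$$
So \eqref{eq:Gamma} follows from \eqref{eq:BR} and Lemma \ref{lem:levels}(a).

Take first $\omega(i)=1/(i+1)$.
Then $0\leq\Gamma\leq1$ and $-z_t\in[0,1]$, so $\sum_t(-z_t)$ is $O_*(1)$, and hence so is its compensator.
Counting splits only,
$$\E[-z_t|\F_t]\geq\alpha_k\sum_h\frac{\y(h)}k\,\frac{r_\y(h)}{(\y(h)+1)(\y(h)+2)}\geq\frac{\alpha_kJ(\y)}{6k}.$$
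Since $\alpha_k\geq c$ by \eqref{eq:rates}, the first assertion follows.

Now take $\omega(i)=\sum_{1\leq j<i}1/j$, for which $\nabla\omega(0)=0$ and $\nabla\omega(i)=1/i$ otherwise.
Again $z_t\in[0,1]$.
Given a split, $z_t$ has mean $(1-U(\y))/k$ and second moment at most $J(\y)/k$.
Given a recombination, its mean is at most $2J(\y)$, and at a mutation it vanishes.
Therefore
$$\Big|\E[z_t|\F_t]-\frac{1-U(\y)}k\Big|+\E[z_t^2|\F_t]\leq C\Big(\frac{J(\y)}k+\frac1{k^2}\Big).$$
The sum over $t$ of the right-hand side is $O_*(1)$.
By \eqref{eq:BR} and \eqref{eq:Gamma}, the difference $\Gamma(\Y_t)-\sum_{s<t}(1-U(\Y_s))/k_s$ has supremum $O_*(1)$.
Finally, $|T(\y)-\log|\y|+\Gamma(\y)|\leq1$, while $\sup_t|\log k_t-\sum_{s<t}1/k_s|=O_*(1)$ by \eqref{eq:level}.
This gives the second assertion.
\end{proof}

Let $M_t^{\rm mut}$, $M^{\rm nov}_t$ and $M^{\rm sil}_t$ be the compensated counts of mutations, novel recombinations and silent recombinations before $t$.
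By \eqref{eq:BR}, all three are $O_*(d_n)$ at time $n$.
Let $A_t=N_t-M_t^{\rm nov}$.
At level $k\geq3$, the conditional probability of a novel recombination is $\beta_k\frac k{k-1}U(\Y_t)$, because drawing one lineage twice never gives a new haplotype.
At every level it is thus $\rho U(\Y_t)/k+O(k^{-2})$.
Lemma \ref{lem:levels}(b) lets us pass from time $\sigma_n$ to time $n$, so Lemmas \ref{lem:levels} and \ref{lem:exposure} give
\begin{equation}
\label{eq:statistics}
S_n=\theta\log n+M^{\rm mut}_n+O_*(1),\qquad B_n=N_n+O_*(1),\qquad \rho T_n=A_n+O_*(1).
\end{equation}

\subsubsection{Silent recombinations}

The variance of $M_n^{\rm sil}$ is of order $\log n$.
The next lemma shows that only a bounded part of it is visible in the data.

\begin{Lemma}[Projection onto the data]
\label{lem:silent}
For every bounded function $f$,
$$\big|\E[f(\D_n)M^{\rm sil}_n]\big|\leq C\,\|f(\D_n)\|_2 .$$
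In particular, $\|\E[M^{\rm sil}_n|\D_n]\|_2\leq C$.
\end{Lemma}

\begin{proof}
For $|\y|\leq n$, let $F(\y)$ be the expectation of $f(\D_n)$ when the forward chain is started from $\y$.
When $k_t\leq n$, the last visit to level $n$ occurs at or after time $t$, so the martingale $F_t=\E[f(\D_n)|\F_t]$ equals $F(\Y_t)$.
For $|\y|<n$, put
$$\mathcal E(\y)=\sum_h\bar\y(h)\big(F(\y+\delta_h)-F(\y)\big)^2 .$$
Sites carried by all lineages of $\y$ remain so for ever, and deleting them changes neither $F$ nor $\mathcal E$.
Let $e_k=\E\,\mathcal E(\Y_{\sigma_k})$.
Orthogonality of martingale increments, \eqref{eq:occupation} and \eqref{eq:rates} give
\begin{equation}
\label{eq:energy}
\sum_{k<n}e_k\leq\sum_{k<n}g_k\alpha_ke_k\leq\sum_t\E(F_{t+1}-F_t)^2\leq\|f(\D_n)\|_2^2 .
\end{equation}
Since $F_t$ is a martingale, we also have
\begin{equation}
\label{eq:covariance}
\E[f(\D_n)M_n^{\rm sil}]=\sum_{t<n}\E\big[(F_{t+1}-F_t)\,\I(\text{step $t$ is silent})\big].
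\end{equation}
All steps in this sum start from levels $k_t\leq t<n$.

Consider a silent step from $\y$, with $|\y|=k$, parents $a,b$ and offspring $h$.
Let $\x=\y-\delta_a-\delta_b$.
The step is not exceptional, so $\x\geq\y/3$ at every haplotype.
It is not novel, so $\y(h)\geq1$.
The change in $F$ can be written in terms of three splits:
$$
F(\x+\delta_h)-F(\y)=\big[F(\x+\delta_h)-F(\x)\big]-\big[F(\x+\delta_a)-F(\x)\big]-\big[F(\x+\delta_a+\delta_b)-F(\x+\delta_a)\big].
$$
Each bracket appears in $\mathcal E(\x)$ or $\mathcal E(\x+\delta_a)$, and therefore
$$
|F(\x+\delta_h)-F(\y)|\leq3\sqrt k\,\big(\mathcal E(\x)+\mathcal E(\x+\delta_a)\big)^{1/2}\Big(\frac{\I(\y(h)\geq1)}{\y(h)}+\frac1{\y(a)}+\frac1{\y(b)}\Big)^{1/2},
$$
with the convention $0/0=0$.
Now average the right-hand side over $\y$ with the law of $\Y_{\sigma_k}$ and over all recombinations from $\y$, silent or not.
Then $\x$ and $\x+\delta_a$ are uniform subsamples, so by (C1) the first parenthesis has mean $e_{k-2}+e_{k-1}$.
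The second has mean at most $2j_k$, where $j_k=\E[J(\Y_{\sigma_k})+K(\Y_{\sigma_k})/k]$.

We have $g_k\beta_k\leq C/k$.
By \eqref{eq:occupation} and two applications of the Cauchy--Schwarz inequality, \eqref{eq:covariance} is bounded in absolute value by
$$
C\sum_{k=3}^{n-1}(e_{k-2}+e_{k-1})^{1/2}\Big(\frac{j_k}k\Big)^{1/2}\leq C\,\|f(\D_n)\|_2\Big(\sum_k\frac{j_k}k\Big)^{1/2},
$$
where we used \eqref{eq:energy}.
Using \eqref{eq:occupation} again, together with $g_k\geq1$,
$$\sum_k\frac{j_k}k\leq\E\sum_t\Big(\frac{J(\Y_t)}{k_t}+\frac{K(\Y_t)}{k_t^2}\Big)\leq C$$
by Lemmas \ref{lem:levels} and \ref{lem:exposure}.
For the last assertion, take $f(\D_n)=\E[M_n^{\rm sil}|\D_n]$, which is bounded by $n$.
\end{proof}

\subsubsection{Conclusion of the proof}

Let $\mathfrak s$ be the skeleton of the sample, and let $X^{\rm rec}_{\sigma_n}$ be its number of recombinations.
Up to a factor which is free of $\vartheta$, its probability is
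$$w_\vartheta(\mathfrak s)=\theta^{X^{\rm mut}_{\sigma_n}}\,\rho^{X^{\rm rec}_{\sigma_n}}\prod_{t=2}^{\sigma_n}\lambda_{k_t}^{-1}.$$
By \eqref{eq:level} and Lemma \ref{lem:levels}, $\sum_{t=2}^{\sigma_n}1/\lambda_{k_t}=\log n+O_*(1)$.
A recombination which is neither novel nor silent is exceptional.
Lemma \ref{lem:levels} and \eqref{eq:rates} therefore give
$$X^{\rm rec}_{\sigma_n}=\rho\log n+M_n^{\rm nov}+M_n^{\rm sil}+O_*(1).$$
Put $\Lambda(\vartheta)=\log w_\vartheta(\mathfrak s)-G_n(\vartheta)$.
Lemma \ref{lem:levels} and \eqref{eq:statistics} show that, under $\P_\vartheta$,
\begin{equation}
\label{eq:Lambda}
\partial_\theta\Lambda=O_*(1),\qquad \partial_\rho\Lambda=\frac{M_n^{\rm sil}}\rho+O_*(1),\qquad \partial_\theta\partial_\rho\Lambda=\sum_{t=2}^{\sigma_n}\lambda_{k_t}^{-2}=O_*(1).
\end{equation}

For any reference value $\vartheta_0$,
$$\frac{L_n(\vartheta)}{L_n(\vartheta_0)}=\sum_{\mathfrak s}\P_{\vartheta_0}(\mathfrak s|\D_n)\frac{w_\vartheta(\mathfrak s)}{w_{\vartheta_0}(\mathfrak s)}.$$
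Almost surely this series can be differentiated termwise any number of times.
Indeed, for every multi-index $i$ we have $\sum_{\mathfrak s}|\partial^i\P_\vartheta(\mathfrak s)|\leq C\,\E_\vartheta\sigma_n^{|i|}\leq Cn^{|i|}$ on $\Theta$.
The supremum of a function on a rectangle is bounded by a constant times the sum of the integrals of the absolute values of its derivatives of order at most two.
Hence $\sum_{\mathfrak s}\sup_\Theta|\partial^i\P_\vartheta(\mathfrak s)|<\infty$, and this is the $\P_{\vartheta_0}$-expectation of a series which dominates the differentiated one.

With $\tilde L_n=L_ne^{-G_n}$, Bayes' formula now gives
\begin{equation}
\label{eq:derivatives}
\begin{gathered}
\frac{\partial_\theta\tilde L_n}{\tilde L_n}=\E_\vartheta[\partial_\theta\Lambda|\D_n],\qquad
\frac{\partial_\rho\tilde L_n}{\tilde L_n}=\E_\vartheta[\partial_\rho\Lambda|\D_n],\\
\frac{\partial_\theta\partial_\rho\tilde L_n}{\tilde L_n}=\E_\vartheta[\partial_\theta\Lambda\,\partial_\rho\Lambda+\partial_\theta\partial_\rho\Lambda|\D_n].
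\end{gathered}
\end{equation}
The first two quantities are the differences in Theorem \ref{thm:score}.
They are bounded in $L^2$ by \eqref{eq:Lambda} and Lemma \ref{lem:silent}. \qed

\subsection{Convergence of haplotype statistics -- Proof of Theorem \ref{thm:counts}}
\label{proof:counts}

\subsubsection{The limit $W$}

A step changes each frequency $p_v$ by at most $C/k_t$, and at most $Q_t$ sites are involved.
Given a split, the change in $p_v$ has mean zero, so that in $p_v(1-p_v)$ has mean $O(k_t^{-2})$.
The increment of $W(\Y_t)$ is therefore at most $CQ_t^2/t$ in absolute value, and its conditional mean is at most $CQ_t^3/t^2$ in absolute value.
By the Doob decomposition, $W(\Y_t)$ converges almost surely to a limit $W\geq1/4$, and $\sup_tW(\Y_t)\in L^2$.
Hence both $W(\Y_t)$ and $W_n=W(\Y_{\sigma_n})$ converge to $W$ in $L^2$.

At each site, two sampled sequences have coalescence time with mean one, so the sites at which they differ have intensity $\theta\,dv$.
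Two lineages drawn with replacement differ at $v$ with probability $2p_v(1-p_v)$.
By (C1),
$$\E W_n=\frac14+\frac12\Big(1-\frac1n\Big)\theta\int_0^1v(1-v)\,dv\longrightarrow\frac{\theta+3}{12}.$$

\subsubsection{Freezing the haplotype frequencies}

The \textit{record} of a mutation or recombination consists of its kind, the haplotypes of its parents, and its site or breakpoint.
All splits share a single empty record.

\begin{Lemma}[Coupling with independent steps]
\label{lem:freeze}
Let $t_1>t_0\geq\max\{2,\theta+\rho\}$ be integers.
On an extension of the probability space there are records indexed by $t_0\leq t<t_1$ which are conditionally independent given $\F_{t_0}$ and have the following properties.
Record $t$ is a mutation with probability $\theta/t$, a recombination with probability $\rho/t$, and empty otherwise.
Its parents are independent draws from $\bar\Y_{t_0}$, and its site or breakpoint is an independent draw from the uniform law or from $q$, respectively.
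These records all agree with those of the chain, except on an event of probability at most $Ct_0^{-1/3}\log t_1$.
\end{Lemma}

\begin{proof}
For $t\geq t_0$, write $\bar\Y_t-\bar\Y_{t_0}=\Delta+\Delta'$, where $\Delta$ collects the increments at splits and $\Delta'$ the others.
Since $1/k_s\leq\zeta/s$, we have $\E\|\Delta'\|_1\leq C\sum_{s\geq t_0}\E k_s^{-2}\leq C/t_0$.
The terms of $\Delta$ are martingale differences, so in the same way $\E\|\Delta\|_2^2\leq C/t_0$.
Both $\bar\Y_t$ and $\bar\Y_{t_0}$ are probability vectors, so their $\ell^1$ distance is at most twice their distance on the support of $\Y_{t_0}$.
Hence
$$\E\|\bar\Y_t-\bar\Y_{t_0}\|_1\leq2\,\E\big[Q_{t_0}^{1/2}\|\Delta\|_2+\|\Delta'\|_1\big]\leq Ct_0^{-1/3}.$$
By \eqref{eq:rates} and \eqref{eq:level}, the total variation distance between the conditional law of the true record at step $t$ and the prescribed law is at most $C(Q_t^2/t^2+\|\bar\Y_t-\bar\Y_{t_0}\|_1/t)$.
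Couple the two maximally at each step, and sum the expected errors.
Given the entire past, each new record has its prescribed law, which gives conditional independence.
\end{proof}

\subsubsection{Counting possible recombinants}

Write $\ell=\ell_n$, and for large $n$ put
$$m_0=\lceil\ell^{15}\rceil,\qquad m=\lceil e^{12\ell}\rceil,\qquad r=r_{\Y_m}.$$
Then $m_0<m<n$, $Q_{m_0}=O_*(\log\ell)$ and $Q_m=O_*(\ell)$.
Let $\Phi(x)$ be the number of haplotypes with $r(h)\geq e^{-x\ell}$, and let $\Phi_\infty\leq Q_m^3$ be the number of atoms of $r$.

\begin{Lemma}[Pairs of mutations]
\label{lem:pairs}
For $0<x\leq2$, $\Phi(x)/\ell^2\to\theta^2Wx^2$ in probability.
The sequence $\Phi_\infty/\ell^2$ is uniformly integrable.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{lem:freeze} on $[m_0,m)$.
The event $\mathcal G$ on which the records agree has $\P(\mathcal G^c)\leq C\ell^{-4}$.
Call the haplotypes and sites in $\Y_{m_0}$ \textit{old}, and write $Q=Q_{m_0}$.
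Let $\mathcal M$ be the set of times at which the independent record is a mutation, with parent $a_t$ and site $u_t$.

\medskip\noindent\textit{Step 1: the atoms of $r$.}
On $\mathcal G$, all parents of mutations and recombinations in $[m_0,m)$ are old.
So every haplotype of $\Y_m$ is either a mutant $a_t\cup\{u_t\}$ with $t\in\mathcal M$, or belongs to the set $\mathcal O$ of recombinants of two old haplotypes.
The set $\mathcal O$ contains the old haplotypes and has at most $Q^3$ elements.
No mutant is removed before time $m$, so each has a positive frequency $\nu_t$ in $\Y_m$.

An atom of $r$ has at most two sites which are not old, and its old sites form a recombinant of two members of $\mathcal O$.
The number of atoms with at most one new site is therefore at most $Q^7(1+|\mathcal M|)$, which has expectation $o(\ell^2)$.

An atom with two new sites $u_s<u_t$ must have mutant $s$ as its left parent, mutant $t$ as its right parent, and a breakpoint between $u_s$ and $u_t$.
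The sites at which $a_s$ and $a_t$ differ cut $(u_s,u_t)$ into intervals.
Each such interval $I$ yields a different atom, with mass
\begin{equation}
\label{eq:mass}
\nu_s\nu_t\int_Iq(u)\,du .
\end{equation}
The number of atoms arising from the ordered pair $(s,t)$ is thus
$$\kappa_{st}=\I(u_s<u_t)\big(1+|(a_s\triangle a_t)\cap(u_s,u_t)|\big)\leq Q .$$

\medskip\noindent\textit{Step 2: a law of large numbers.}
Let $V(x)$ be the sum of $\kappa_{st}$ over distinct $s,t\in\mathcal M$ with $st\leq e^{x\ell}$, and let $V_\infty$ be the sum without this restriction.
These are defined from the independent records, whether or not $\mathcal G$ occurs.
Given $\F_{m_0}$ and $\mathcal M$, the mean of $\kappa_{st}$ is
$$\frac12+\sum_v2p_v(\Y_{m_0})(1-p_v(\Y_{m_0}))\,v(1-v)=2W(\Y_{m_0}).$$
For $0<x\leq3$, the sum of $1/(st)$ over distinct $s,t\in[m_0,m)$ with $st\leq e^{x\ell}$ is $(x^2/2+o(1))\ell^2$.
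Without the restriction it is $(144+o(1))\ell^2$.
Terms with disjoint pairs of indices are conditionally independent given $\F_{m_0}$, so both $V(x)$ and $V_\infty$ have conditional variance at most $CQ^2\ell^3$.
It follows that
\begin{equation}
\label{eq:V}
V(x)/\ell^2\to\theta^2Wx^2,\qquad V_\infty/\ell^2\to288\,\theta^2W\qquad\text{in }L^1 .
\end{equation}
By Step 1,
$$\Phi_\infty\leq V_\infty+Q^7(1+|\mathcal M|)+Q_m^3\,\I(\mathcal G^c).$$
The last term has expectation $O(\ell)$ by the Cauchy--Schwarz inequality.
This proves uniform integrability.

\medskip\noindent\textit{Step 3: the masses of the atoms.}
Let $\mathcal S$ be the $\sigma$-field generated by the whole sequence $(k_t)$.
Given $\mathcal S$, the choices of lineages and sites in the chain are independent and uniform.
The probability that two sites created before $m$ are within distance $\ell^{-3}$ is therefore at most $\ell^{-3}\E X_m^2$, which tends to zero.

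Fix a mutation step $t<m$ of the chain, and let $i_j$ be the number of copies of its offspring in $\Y_j$, for $j>t$.
Let $\mathcal I_j$ be the event that no copy is a parent of a mutation or recombination before $j$.
While this event holds, $i_j$ changes only at splits, when it increases by one with probability $i_j/k_j$.
The function $\phi(i)=\prod_{1\leq i'<i}(1-\frac1{2i'})$ satisfies $\phi(i)\geq1/(2\sqrt i)$.
At a split, the conditional means of $i_j$ and $\phi(i_j)$ are multiplied by $1+1/k_j$ and $1-1/(2k_j)$, respectively.
By \eqref{eq:level},
$$\E[\I(\mathcal I_m)\,i_m|\mathcal S]\leq\Xi\,\frac mt,\qquad \E[\I(\mathcal I_m)\,\phi(i_m)|\mathcal S]\leq\Xi\,\Big(\frac tm\Big)^{1/2},$$
where
$$\Xi=C\exp\Big\{\sum_j\frac{Q_j^2}{j^2}+\sum_j\frac{\I(\text{step $j$ is not a split})}j\Big\}.$$
The exponent has finite mean, so $\Xi$ is almost surely finite, and it depends on neither $t$ nor $n$.
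As $m/\zeta\leq k_m\leq m$, Markov's inequality gives
$$\P\big(\mathcal I_m,\ t\,i_m/k_m\notin[\ell^{-4},\ell^4]\ \big|\ \mathcal S\big)\leq3\,\zeta\,\Xi\,\ell^{-2}.$$
There are $O_P(\ell)$ mutation steps before $m$.
On $\mathcal G$, the event $\mathcal I_m$ holds and $\nu_t=i_m/k_m$ for each $t\in\mathcal M$.
So, with probability tending to one, $\ell^{-4}\leq t\nu_t\leq\ell^4$ for all $t\in\mathcal M$.

With probability tending to one, every mass \eqref{eq:mass} therefore lies between $c\,\ell^{-11}/(st)$ and $\ell^8/(st)$.
For fixed $0<\delta<\min\{x,1\}$ and large $n$, this implies
$$V(x-\delta)\leq\Phi(x)\leq V(x+\delta)+Q^7(1+|\mathcal M|).$$
Apply \eqref{eq:V} and let $\delta\to0$.
\end{proof}

\subsubsection{Counting novel recombinations}

We now show that
\begin{equation}
\label{eq:N}
N_n/\ell^2\to\theta^2W\quad\text{in }L^1 .
\end{equation}
Apply Lemma \ref{lem:freeze} on $[m,n)$.
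The event $\mathcal G'$ on which the records agree has complement of probability at most $Cm^{-1/3}\log n\leq Ce^{-3\ell}$.
Given $\F_m$, the independent record at step $t$ is a recombination with offspring $h$ with probability $\rho\,r(h)/t$.
Fix $\delta\in(0,1)$.

A haplotype with $r(h)\geq e^{-(1-\delta)\ell}$ is produced by none of these records with conditional probability at most
$$\exp\{-\rho\,e^{-(1-\delta)\ell}\log(n/m)\}\leq\exp\{-\rho e^{\delta\ell}/2\}$$
for large $n$.
Since $\E\Phi_\infty\leq C\ell^3$, all such haplotypes are produced with probability tending to one.
If such a haplotype is absent from $\Y_m$, its next appearance is a novel recombination, because the offspring of a later mutation carries a fresh site.
Hence $N_n\geq\Phi(1-\delta)-Q_m$ with probability tending to one.

Conversely, the expected number of recombination records whose offspring has $r(h)<e^{-(1+\delta)\ell}$ is at most $C\ell^3e^{-(1+\delta)\ell}\log n$, which tends to zero.
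A haplotype can be the offspring of two novel recombinations only if it is lost in between.
Only exceptional steps lose haplotypes, and each loses at most two.
By Lemma \ref{lem:levels}(c), $N_n\leq X_m+\Phi(1+\delta)+O_*(1)$ with probability tending to one.

Lemma \ref{lem:pairs}, followed by $\delta\to0$, gives \eqref{eq:N} in probability.
The same reasoning shows that always
$$N_n\leq X_m+\Phi_\infty+O_*(1)+Q_n\,\I((\mathcal G')^c).$$
The last term has expectation at most $Ce^{\ell}e^{-3\ell/2}$.
So $N_n/\ell^2$ is uniformly integrable, which proves \eqref{eq:N}.

\subsubsection{Conclusion of the proof}

We have $\E(M_n^{\rm nov})^2\leq\E A_n=\E N_n=O(\ell^2)$.
Hence $A_n/\ell^2\to\theta^2W$ in $L^1$ as well, and the limits of $B_n$ and $T_n$ follow from \eqref{eq:statistics}.

Mutations and novel recombinations are mutually exclusive, and each has conditional probability at most $C/k_t$.
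Therefore
\begin{equation}
\label{eq:brackets}
\langle M^{\rm mut}\rangle_n=\theta\log n+O_*(1),\qquad \langle M^{\rm nov}\rangle_n=A_n+O_*(1),\qquad \langle M^{\rm mut},M^{\rm nov}\rangle_n=O_*(1).
\end{equation}
We use the martingale central limit theorem in the following form (Hall and Heyde, 1980, Corollary 3.1).
Consider an array of martingale differences adapted to one filtration and bounded by constants which tend to zero.
If the row sums of the conditional variances converge in probability to a finite $\eta^2$, then the row sums converge stably to $\eta\xi$, with $\xi$ an independent standard normal variable.
For real $x,y$, this applies to $xM_n^{\rm mut}/d_n+yM_n^{\rm nov}/\ell_n$ with $\eta^2=x^2\theta+y^2\theta^2W$.
The joint limit now follows from the Cram\'er--Wold device, \eqref{eq:statistics} and $W_n\to W$. \qed

\subsection{Information and parsimony -- Proofs of Corollaries \ref{cor:fisher} and \ref{cor:rmin}}
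\label{proof:cor}

By Theorem \ref{thm:score} and \eqref{eq:statistics}, the two components of the score differ from $M_n^{\rm mut}/\theta$ and $M_n^{\rm nov}/\rho$ by terms bounded in $L^2$.
Corollary \ref{cor:fisher} follows from \eqref{eq:brackets}, because $\E A_n\sim\theta^2\ell_n^2\,\E W$.

For Corollary \ref{cor:rmin}, take a history with $R$ recombinants and delete from it all sites which are not segregating in the sample.
At most $1+S_n+R$ distinct haplotypes remain, so $B_n\leq R_n^{\min}$, as observed by Myers and Griffiths (2003).
Conversely, list $\emptyset$ and the offspring of all mutations and novel recombinations before $\sigma_n$.
By induction, this list contains every haplotype present up to time $\sigma_n$.
Delete the sites which are not segregating in the sample, along with the entries which introduced them.
The result is a history of $\D_n$, so $R_n^{\min}\leq N_{\sigma_n}=B_n+O_*(1)$ by Lemma \ref{lem:levels}(d). \qed

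\subsection{Uniform approximation of the likelihood -- Proof of Theorem \ref{thm:uniform}}
\label{proof:uniform}

Write $d=d_n$ and $\ell=\ell_n$, and omit the index $n$ from $Z_n$ and $Z_n^*$.
For $\eta>1$, let
$$\mathcal A=\big\{|S_n-\theta_0\log n|\leq\eta d,\ \ |B_n-\rho_0T_n|\leq\eta\ell,\ \ \ell^2/\eta\leq B_n\leq\eta\ell^2\big\}.$$
By Theorem \ref{thm:counts}, $\liminf_n\P_{\vartheta_0}(\mathcal A)$ tends to one as $\eta\to\infty$.
It suffices to work on $\mathcal A$, for fixed $\eta$ and large $n$, with constants depending on $\eta$.

Write $\log Z^*=G^1(\theta)+G^2(\rho)$, where $G^1(\theta_0)=G^2(\rho_0)=0$.
On $\mathcal A$,
\begin{equation}
\label{eq:concave}
\begin{aligned}
|(G^1)'(\theta_0)|&\leq Cd,& cd^2&\leq-(G^1)''\leq Cd^2,\\
|(G^2)'(\rho_0)|&\leq C\ell,& c\ell^2&\leq-(G^2)''\leq C\ell^2,
\end{aligned}
\end{equation}
throughout $\Theta$.
If $x$ lies between $\theta_0$ and $\theta$, concavity gives $G^1(\theta)-G^1(x)\leq Cd|\theta-x|-cd^2(\theta-x)^2/2$.
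The same argument applies to $G^2$ and $y$ between $\rho_0$ and $\rho$.
Hence
\begin{equation}
\label{eq:kernels}
e^{(G^1(\theta)-G^1(x))/2}\leq\psi_1(\theta-x),\qquad e^{(G^2(\rho)-G^2(y))/2}\leq\psi_2(\rho-y),
\end{equation}
where $\psi_1(z)=Ce^{-cd^2z^2}$ and $\psi_2(z)=Ce^{-c\ell^2z^2}$.

Let $\Psi=\sqrt{Z/Z^*}$, which is proportional to $\tilde L_n^{1/2}$ and equals $1$ at $\vartheta_0$.
Then
$$\Psi(\theta,\rho)-1=\int_{\theta_0}^\theta\partial_\theta\Psi(x,\rho_0)\,dx+\int_{\rho_0}^\rho\partial_\rho\Psi(\theta_0,y)\,dy+\int_{\theta_0}^\theta\!\int_{\rho_0}^\rho\partial_\theta\partial_\rho\Psi(x,y)\,dy\,dx .$$
Define
$$f_1=\sqrt Z\,\frac{|\partial_\theta\Psi|}\Psi,\qquad f_2=\sqrt Z\,\frac{|\partial_\rho\Psi|}\Psi,\qquad f_{12}=\sqrt Z\,\frac{|\partial_\theta\partial_\rho\Psi|}\Psi$$
on $\Theta$, and extend them by zero.
Multiplying the identity by $\sqrt{Z^*(\theta,\rho)}$ and using \eqref{eq:kernels}, we obtain on $\mathcal A$
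\begin{equation}
\label{eq:convolution}
\begin{aligned}
\big|\sqrt Z-\sqrt{Z^*}\big|(\theta,\rho)\leq{}&\psi_2(\rho-\rho_0)\int\psi_1(\theta-x)f_1(x,\rho_0)\,dx\\
&+\psi_1(\theta-\theta_0)\int\psi_2(\rho-y)f_2(\theta_0,y)\,dy\\
&+\iint\psi_1(\theta-x)\psi_2(\rho-y)f_{12}(x,y)\,dx\,dy .
\end{aligned}
\end{equation}

The factor $Z(\vartheta)$ changes the measure from $\P_{\vartheta_0}$ to $\P_\vartheta$.
Theorem \ref{thm:score} therefore gives $\E_{\vartheta_0}[f_1(\vartheta)^2+f_2(\vartheta)^2]\leq C$ for all $\vartheta\in\Theta$.
So $f_1(\cdot,\rho_0)$ and $f_2(\theta_0,\cdot)$ have Lebesgue $L^2$ norms of order $O_P(1)$.

For the mixed derivative, \eqref{eq:Lambda}, \eqref{eq:derivatives} and $M_n^{\rm sil}=O_*(d)$ show that, under $\P_\vartheta$,
$$\frac{\partial_\theta\partial_\rho\Psi}\Psi=\frac{\partial_\theta\partial_\rho\tilde L_n}{2\tilde L_n}-\frac{\partial_\theta\tilde L_n\,\partial_\rho\tilde L_n}{4\tilde L_n^2}=O_*(d).$$
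By \eqref{eq:statistics}, $S_n-\theta\log n=O_*(d)$ under $\P_\vartheta$.
Markov's inequality for the fourth moment then gives $\P_\vartheta(\mathcal A)\leq C(1+d|\theta-\theta_0|)^{-4}$.
Changing measure and applying the Cauchy--Schwarz inequality,
$$\E_{\vartheta_0}\Big[\I(\mathcal A)\int_\Theta f_{12}^2\,d\vartheta\Big]\leq Cd^2\int_\Theta\P_\vartheta(\mathcal A)^{1/2}d\vartheta\leq Cd .$$
So $f_{12}$ has Lebesgue $L^2$ norm $O_P(d^{1/2})$ on $\mathcal A$.

The $L^p$ norms of $\psi_1$ and $\psi_2$ are of order $d^{-1/p}$ and $\ell^{-1/p}$.
By the Cauchy--Schwarz inequality, the suprema of the three terms in \eqref{eq:convolution} are of orders $d^{-1/2}$, $\ell^{-1/2}$ and $\ell^{-1/2}$ in probability.
By Young's convolution inequality, their $L^2$ norms are of orders $\ell^{-1/2}d^{-1}$, $d^{-1/2}\ell^{-1}$ and $d^{-1/2}\ell^{-1}$ in probability.
Both assertions follow, since $\ell\leq d$. \qed

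\subsection{Large-sample inference -- Proof of Theorem \ref{thm:inference}}
\label{proof:inference}

We keep the notation of Section \ref{proof:uniform}, and again work on $\mathcal A$.
There, for large $n$, the point $\vartheta_n^*=(\theta_n^*,\rho_n^*)$ lies in $\Theta$ and maximises $Z^*$, so $Z^*(\vartheta_n^*)\geq1$.

(i) Theorem \ref{thm:uniform} and $Z(\hat\vartheta_n)\geq Z(\vartheta_n^*)$ give $\sqrt{Z^*(\hat\vartheta_n)}\geq\sqrt{Z^*(\vartheta_n^*)}-o_P(1)$.
Thus $G_n(\vartheta^*_n)-G_n(\hat\vartheta_n)=o_P(1)$.
By \eqref{eq:concave},
$$d^2(\hat\theta_n-\theta_n^*)^2+\ell^2(\hat\rho_n-\rho_n^*)^2=o_P(1).$$
The limit laws follow from Theorem \ref{thm:counts}, since $\rho_n^*-\rho_0=(B_n-\rho_0T_n)/T_n$.

(ii) On $\Theta$, and also on its section $\rho=\rho_0$, the maximum of $Z^*$ is at least one.
By Theorem \ref{thm:uniform}, the maxima of $\log Z$ and $\log Z^*$ on either set differ by $o_P(1)$.
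The two statistics are therefore $2G^1(\theta_n^*)+2G^2(\rho_n^*)+o_P(1)$ and $2G^2(\rho_n^*)+o_P(1)$.
Taylor expansion gives
$$2G^1(\theta_n^*)=\frac{(S_n-\theta_0\log n)^2}{S_n}+o_P(1),\qquad 2G^2(\rho_n^*)=\frac{(B_n-\rho_0T_n)^2}{B_n}+o_P(1),$$
and these converge jointly in distribution to $\xi_1^2$ and $\xi_2^2$.

(iii) By \eqref{eq:concave}, $\int_\Theta Z^*$ lies between $c/(d\ell)$ and $C/(d\ell)$.
Theorem \ref{thm:uniform} and the Cauchy--Schwarz inequality give $\int_\Theta|Z-Z^*|=o_P(1/(d\ell))$.
Now $Z^*$ is proportional to the product of two gamma densities, with shapes $S_n+1$ and $B_n+1$ and rates $\log n$ and $T_n$.
This product law concentrates at $\vartheta_0$, where the prior density is continuous and positive.
It is therefore within $o_P(1)$ of the posterior in total variation.
Both shapes diverge, so it is also within $o_P(1)$ of the stated normal law.

(iv) For bounded $x,y$, \eqref{eq:concave} keeps $Z^*(\theta_0+x/d,\rho_0+y/\ell)$ bounded away from zero.
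Theorem \ref{thm:uniform} thus allows us to replace $\log Z$ by $\log Z^*$.
Expand the latter to second order, and use $S_n/d^2\to\theta_0$ and $B_n/\ell^2-\theta_0^2W_n\to0$ in probability.

(v) We use the asymptotic minimax theorem for locally asymptotically mixed normal families (Jeganathan, 1982; Le Cam and Yang, 2000, Chapter 6).
Suppose that the log-likelihood ratios in a local parameter $y$ are $y\Delta_n-y^2\mathcal J_n/2+o_P(1)$.
Suppose also that $(\Delta_n,\mathcal J_n)$ converges in distribution to $(\sqrt{\mathcal J}\xi,\mathcal J)$, where $\mathcal J>0$ and $\xi$ is an independent standard normal variable.
The theorem states that the local asymptotic minimax risk for estimating $y$ under the loss $w$ is at least $\E\,w(\xi/\sqrt{\mathcal J})$.
By (iv) and Theorem \ref{thm:counts}, it applies with $\mathcal J=\theta_0^2W/\rho_0^2$.

For equality, let $y_n\to y$ and $\rho_n=\rho_0+y_n/\ell$.
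By (iv), the likelihood ratios converge in distribution to $\exp\{y\sqrt{\mathcal J}\xi_2-y^2\mathcal J/2\}$, which has mean one.
Tilting by this variable preserves the law of $\mathcal J$ and shifts $\xi_2$ by $y\sqrt{\mathcal J}$.
By (i) and Le Cam's third lemma, both $\ell(\hat\rho_n-\rho_n)$ and $\ell(\rho^*_n-\rho_n)$ converge in distribution to $\xi_2/\sqrt{\mathcal J}$ under $\P_{(\theta_0,\rho_n)}$.
As this holds for every convergent sequence $y_n$, their risks converge uniformly for bounded $y$. \qed

\subsection{Recombination maps -- Proof of Corollary \ref{cor:map}}
\label{proof:map}

By (C2), the data in $I$ follow the model with recombination rate $\rho_I=\rho\int_Iq$ and some breakpoint density $q_I$.
The function $\rho_Iq_I$ takes the same values on $(0,1)$ as $|I|\rho q$ does on $I$.
Let $\tilde T_n$ be the statistic $T$ of these data, computed with $q_I$.
Theorem \ref{thm:counts} gives $B_n^I/\tilde T_n\to\rho_I$ in probability.
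The statistic $T$ is linear in the breakpoint density, with non-negative coefficients, so
$$(\inf q_I)\,T_n^I\leq\tilde T_n\leq(\sup q_I)\,T^I_n .$$
This proves the first assertion.
If two continuous maps differ, the closures of their ranges on some short interval $I$ are disjoint.
The statistic $B_n^I/(|I|T_n^I)$ then distinguishes them with error probabilities tending to zero. \qed

\section{Discussion}
\label{sect:discussion}

A single locus determines its recombination rate in the limit of large samples, and likelihood methods estimate that rate optimally.
The information accumulates very slowly, however.
A fully observed graph would carry information of order $\log n$ about $\rho$, while the sequences carry only order $(\log\log n)^2$.
Asymptotically, halving the error requires squaring $\log n$.
To first order, the information is contained in $B_n$ and $T_n$, so integrating over ancestral recombination graphs does not improve on the ratio $B_n/T_n$.

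These are statements about a limit at fixed $\theta$ and $\rho$.
Since $\log\log10^6$ is about $2.6$, they do not certify the normal or chi-squared approximations at practical sample sizes.
The bounded remainder in Theorem \ref{thm:score} may well matter there.
Explicit dependence of this remainder on $\theta$ and $\rho$ would help to connect the present regime with that of long sequences studied by Fearnhead (2003).

The information comes from rare haplotypes which combine two rare mutations.
Our results therefore rely on phased, error-free data and on the infinite sites assumption.
We have not treated unphased genotypes, recurrent mutation, gene conversion or changing population size.
Multiple merger coalescents would be a particularly interesting extension, because their different spectrum of rare variants could change the rate.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
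\item S.~N. Ethier and R.~C. Griffiths. On the two-locus sampling distribution. \emph{Journal of Mathematical Biology}, 29:131--159, 1990.
\item W.~J. Ewens. The sampling theory of selectively neutral alleles. \emph{Theoretical Population Biology}, 3:87--112, 1972.
\item P.~Fearnhead. Consistency of estimators of the population-scaled recombination rate. \emph{Theoretical Population Biology}, 64:67--79, 2003.
\item P.~Fearnhead and P.~Donnelly. Estimating recombination rates from population genetic data. \emph{Genetics}, 159:1299--1318, 2001.
\item Y.-X. Fu and W.-H. Li. Maximum likelihood estimation of population parameters. \emph{Genetics}, 134:1261--1270, 1993.
\item R.~C. Griffiths and P.~A. Jenkins. An estimator for the recombination rate from a continuously observed diffusion of haplotype frequencies. \emph{Journal of Mathematical Biology}, 86, 2023. arXiv:2212.07747.
\item R.~C. Griffiths and P.~Marjoram. Ancestral inference from samples of DNA sequences with recombination. \emph{Journal of Computational Biology}, 3:479--502, 1996.
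\item R.~C. Griffiths and P.~Marjoram. An ancestral recombination graph. In P.~Donnelly and S.~Tavar\'e, editors, \emph{Progress in Population Genetics and Human Evolution}, pages 257--270. Springer, 1997.
\item P.~Hall and C.~C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.
\item E.~Hayman, A.~Ignatieva, and J.~Hein. Recoverability of ancestral recombination graph topologies. \emph{Theoretical Population Biology}, 154, 2023. arXiv:2110.04848.
\item R.~R. Hudson. Properties of a neutral allele model with intragenic recombination. \emph{Theoretical Population Biology}, 23:183--201, 1983.
\item R.~R. Hudson. Two-locus sampling distributions and their application. \emph{Genetics}, 159:1805--1817, 2001.
\item R.~R. Hudson and N.~L. Kaplan. Statistical properties of the number of recombination events in the history of a sample of DNA sequences. \emph{Genetics}, 111:147--164, 1985.
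\item G.~A. Hunt. Markoff chains and Martin boundaries. \emph{Illinois Journal of Mathematics}, 4:313--340, 1960.
\item I.~A. Ibragimov and R.~Z. Has'minskii. \emph{Statistical Estimation: Asymptotic Theory}. Springer, 1981.
\item P.~Jeganathan. On the asymptotic theory of estimation when the limit of the log-likelihood ratios is mixed normal. \emph{Sankhy\=a, Series A}, 44:173--212, 1982.
\item P.~A. Jenkins and Y.~S. Song. Closed-form two-locus sampling distributions: accuracy and universality. \emph{Genetics}, 183:1087--1103, 2009.
\item P.~A. Jenkins and Y.~S. Song. An asymptotic sampling formula for the coalescent with recombination. \emph{The Annals of Applied Probability}, 20:1005--1028, 2010.
\item M.~K. Kuhner, J.~Yamato, and J.~Felsenstein. Maximum likelihood estimation of recombination rates from population data. \emph{Genetics}, 156:1393--1401, 2000.
\item L.~Le~Cam and G.~L. Yang. \emph{Asymptotics in Statistics: Some Basic Concepts}. Second edition, Springer, 2000.
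\item N.~Li and M.~Stephens. Modeling linkage disequilibrium and identifying recombination hotspots using single-nucleotide polymorphism data. \emph{Genetics}, 165:2213--2233, 2003.
\item T.~A. Louis. Finding the observed information matrix when using the EM algorithm. \emph{Journal of the Royal Statistical Society: Series B}, 44:226--233, 1982.
\item S.~R. Myers. \emph{The Detection of Recombination Events Using DNA Sequence Data}. DPhil thesis, University of Oxford, 2003.
\item S.~R. Myers and R.~C. Griffiths. Bounds on the minimum number of recombination events in a sample history. \emph{Genetics}, 163:375--394, 2003.
\item M.~P.~H. Stumpf and G.~A.~T. McVean. Estimating recombination rates from population-genetic data. \emph{Nature Reviews Genetics}, 4:959--968, 2003.
\item J.~D. Wall. A comparison of estimators of the population recombination rate. \emph{Molecular Biology and Evolution}, 17:156--163, 2000.
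\item G.~A. Watterson. On the number of segregating sites in genetical models without recombination. \emph{Theoretical Population Biology}, 7:256--276, 1975.
\end{list}

\end{document}
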